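\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{conjstar}{Conjecture}
\newtheorem*{twistthm}{Theorem \ref{twist}}
\newtheorem*{altcor}{Corollary \ref{alt}}
\newtheorem*{twocor}{Corollary \ref{two}}

\theoremstyle{definition}
\newtheorem*{dfnstar}{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\co}{\colon\thinspace}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PSL}{\mathrm{PSL}_2}
\newcommand{\PGL}{\mathrm{PGL}_2}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

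\newcommand\TwistThm{For each $t$, only finitely many hyperbolic knots with a diagram of at most $t$ twist regions have hidden symmetries.}
\newcommand\AltCor{For each $R>0$, only finitely many hyperbolic alternating knots of volume less than $R$ have hidden symmetries. The same holds for the hyperbolic knots that have a prime, twist-reduced diagram with at least seven crossings in each twist region.}
\newcommand\TwoCor{Let $K\sqcup K'\subset S^3$ be a hyperbolic link. Suppose that $K$ is trivial, a torus knot, a cable knot, a composite knot, a two-bridge knot, or a hyperbolic knot without hidden symmetries. Then only finitely many hyperbolic Dehn fillings of the $K'$-cusp cover orbifolds with rigid cusps.}

\begin{document}

\title{Hidden symmetries of knots with bounded twist number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that only finitely many hyperbolic knots of any given twist number have complements with hidden symmetries. This proves the bounded volume conjecture of Chesebro, DeBlois and Mondal for alternating knots. The method is to follow a cover of a rigid-cusped orbifold through short Dehn fillings, which need not be hyperbolic. It also gives an obstruction for two-component links that depends only on the knot type of the unfilled component.
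\end{abstract}

\maketitle

Neumann and Reid asked in 1992 which hyperbolic knots in $S^3$ have \emph{hidden symmetries}: isometries between finite covers of the complement that are not lifts of its own isometries \cite{NeumReid}. (As in \cite{BBCW}, we take these to preserve orientation.) They showed that a knot has them exactly when its complement covers an orbifold with a rigid cusp. For three decades the only known examples were the figure-eight and the two dodecahedral knots, all of them alternating. DeBlois--Gharagozlou--Hoffman \cite{DGH} have since found four more, which are not alternating, and so disproved the conjecture that the first three are the only ones. Among the problems that they leave open \cite[\S 8]{DGH} is the following conjecture of Chesebro--DeBlois--Mondal.

\begin{conjstar}[{\cite[Conjecture 0.1]{CDM}}]
Below any fixed volume there are only finitely many hyperbolic knots with hidden symmetries.
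\end{conjstar}

The evidence for it comes from particular families. These include the two-bridge knots \cite{ReidWalsh}, certain pretzel knots \cite{MacMat}, \cite{Millichap}, and the knots obtained by surgery on small two-component links \cite{CDM}, \cite{MondalSisters}, on two-bridge links \cite{CDHMMW}, or on links from the tetrahedral census \cite{MondalTet}. The result closest to ours is that of Hoffman--Millichap--Worden \cite[Corollary 1.3]{HMW}. They fix a diagram and show that hidden symmetries are absent once \emph{every} twist region has been made long enough. Their proof uses the explicit geometry of fully augmented links, which is lost as soon as one twist region stays short.

Here we remove all hypotheses on the lengths of the twist regions. Recall that a \emph{twist region} of a diagram is a maximal chain of bigons laid end to end, or a crossing adjacent to no bigon.

\begin{twistthm}\TwistThm\end{twistthm}

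Known volume estimates then give the conjecture for two large classes of knots.

\begin{altcor}\AltCor\end{altcor}

The proofs start from a theorem of Chesebro--DeBlois--Hoffman--Millichap--Mondal--Worden \cite{CDHMMW}: if knot complements with hidden symmetries converge to a link complement $N$, then $N$ covers an orbifold with a rigid cusp. Earlier work looks for a contradiction in the geometry of $N$ or of its long fillings. We look at short fillings, guided by this principle:

\begin{quote}
The cover extends over many Dehn fillings of $N$ besides those that produced it. A rigid cusp survives these fillings, even when the hyperbolic structure does not.
\end{quote}

\noindent Section \ref{rigid} makes this precise. For hyperbolic fillings it is the mechanism behind examples of geometric isolation due to Neumann--Reid \cite{NR}, and killing peripheral elements to obstruct covers has a precedent in Hoffman's work \cite{HoffmanSmall}. The simplest application uses the trivial filling.

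\begin{twocor}\TwoCor\end{twocor}

This is a case of Theorem \ref{dichotomy}, which allows any number of components. Unlike the criteria of \cite[Corollary 1.4]{CDM}, it requires no knowledge of the geometry of the link. In Section \ref{examples} we use it to prove, and to extend, a statement about links of at most nine crossings that was obtained in \cite{CDM} by non-verified computation.

For Theorem \ref{twist} the relevant link consists of a knot and some crossing circles. In Section \ref{circles} we fill crossing circles along the squares of their longitudes. The horoballs at the rigid cusp are then so large that their positions are forced, and this yields relations that are incompatible with the circles forming an unlink in $S^3$. Section \ref{bounded} reduces the theorem to this situation.

We do not settle the conjecture in general. Section \ref{circles} depends on each twisting circle enclosing just two strands, and knots of bounded volume need not have bounded twist number. Also, our finiteness statements are not effective. Hoffman--Millichap--Worden conjecture a universal bound on the length of a twist region in the presence of hidden symmetries \cite[\S 1]{HMW}. For reduced alternating diagrams Theorem \ref{twist} gives a bound, but one that depends on the number of twist regions.

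\section{Rigid cusps under Dehn filling}\label{rigid}

All $3$-manifolds and $3$-orbifolds below are connected and orientable. We identify a finite-volume hyperbolic orbifold with the compact orbifold obtained by truncating its cusps, and call the boundary components cusps. A cusp is \emph{rigid} if it is one of the Euclidean turnovers $S^2(2,3,6)$, $S^2(3,3,3)$, $S^2(2,4,4)$. We will use the following results of Neumann--Reid \cite[Proposition 9.1]{NeumReid} and Hoffman \cite[Theorem 1.1]{HoffmanCusp}.

\begin{fact}\label{NRH}
A hyperbolic knot in $S^3$ has hidden symmetries if and only if its complement covers an orbifold with a rigid cusp. This cusp is never $S^2(2,4,4)$, so its group contains a rotation of order three.
\end{fact}

A non-rigid cusp $c$ is a torus or $S^2(2,2,2,2)$, so $\pi_1c$ acts by $\pm1$ on its lattice of translations. If a torus $T$ covers $c$, then $\pi_1T$ is therefore identified with a sublattice, canonically up to sign. For a non-trivial translation $v\in\pi_1c$, \emph{filling $c$ along $v$} means attaching a quotient $V$ of $D^2\times\R$ to $c$ so that the kernel of $\pi_1c\to\pi_1V$ is $\langle v\rangle$. If $v$ is the $k$th power of a primitive translation, then the core of $V$ has cone angle $2\pi/k$.

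\begin{lemma}\label{extend}
Let $\phi\co N\to O$ be a finite cover from a hyperbolic manifold to an orbifold, and write $\Lambda=\pi_1N<\Gamma=\pi_1O$. For some of the non-rigid cusps $c$ of $O$, choose a non-trivial translation $v_c$ that lies in $\pi_1T$ for every cusp $T$ of $N$ over $c$. Let $O'$ and $N'$ be obtained by filling each such $c$, and each $T$ over it, along $v_c$.
\begin{enumerate}
\item The cover $\phi$ extends to a cover $N'\to O'$. The maps $\Gamma\to\pi_1O'$ and $\Lambda\to\pi_1N'$ have the same kernel.
\item If the cores in $N'$ are all singular or all non-singular, then $N'$ and $O'$ are good; that is, they are covered by manifolds.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be the piece attached to $c$. Its cover corresponding to $\pi_1T/\langle v_c\rangle$ is the piece attached to $T$, so $\phi$ extends. Thus $\pi_1N'$ injects into $\pi_1O'$ with index $[\Gamma:\Lambda]$, which gives the assertion about kernels.

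For (2) we may suppose that all the cores are singular. A bad $2$-suborbifold of $N'$ is then a sphere that meets the cores once, or meets them twice in points of different orders. It gives a compressing disk for $\partial N$ or an essential annulus between distinct cusps of $N$, and neither exists. A compact $3$-orbifold with no bad $2$-suborbifold is good, by the orbifold theorem \cite[\S 1]{BLP}.
\end{proof}

We will also use the orbifold theorem in the following form; see \cite[\S 1]{BLP} and \cite[Chapter 3]{BMP}. Let $Q$ be a compact good $3$-orbifold with Euclidean boundary. Cutting $Q$ along finitely many spherical $2$-suborbifolds and capping off gives irreducible orbifolds, its \emph{summands}. Cutting these along their canonical families of essential Euclidean $2$-suborbifolds gives geometric orbifolds, its \emph{pieces}. Each of the two steps expresses the fundamental group as that of a graph of groups.

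\begin{lemma}\label{piece}
With $Q$ as above, let $F$ be a component of $\partial Q$ that is a turnover, and let $Q_F$ be the piece containing it.
\begin{enumerate}
\item Either $Q_F$ is hyperbolic of finite volume, or it is an entire summand and is finitely covered by $T^2\times I$. In both cases $P=\pi_1F$ injects into $\pi_1Q$.
\item Suppose that $a,a'\in P$ are non-trivial translations, that $g\in\pi_1Q$, and that $a\cdot ga'g^{-1}$ has finite order greater than one. Then $Q_F$ is hyperbolic of finite volume and $g\in\pi_1Q_F$.
\end{enumerate}
\end{lemma}

\begin{proof}
A turnover is not a union of Seifert fibers, so $Q_F$ is hyperbolic of finite volume or is a finite quotient of $T^2\times I$. In the second case $Q_F$ has connected boundary or equals $F\times I$. No member of the canonical family is parallel to $F$, so $Q_F$ is a summand. This proves (1).

For (2), let $b=ga'g^{-1}$ and let $Q_0$ be the summand containing $F$. The group $\pi_1Q$ acts on a tree with finite edge stabilizers, and $\pi_1Q_0$ is the stabilizer of a vertex $x$. Having infinite order, $a$ fixes only $x$ and $b$ fixes only $gx$. Having finite order, $ab$ also fixes a vertex. By Serre's lemma \cite[\S I.6.5]{Serre}, $a$ and $b$ have a common fixed vertex. So $gx=x$; that is, $g\in\pi_1Q_0$.

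If $Q_0$ were a finite quotient of $T^2\times I$ then, being orientable, it would have a group that acts faithfully on the middle plane of $\R^2\times I$. There $a$, $b$ and $ab$ would be translations, contrary to the assumption on $ab$. So $Q_F$ is hyperbolic.

Now let $\pi_1Q_0$ act on the tree of its canonical splitting, where $\pi_1Q_F$ is the stabilizer of a vertex $y$. The edges at $y$ are stabilized by cusp groups of $Q_F$ belonging to cusps other than $F$, and these do not contain $a$ or $a'$. So $a$ fixes only $y$ and $b$ fixes only $gy$. Serre's lemma gives $gy=y$.
\end{proof}

The covers to which we apply these lemmas come from the next result.

\begin{thm}[{\cite[Theorems 1.3 and 2.6]{CDHMMW}}]\label{limit}
Let $N$ be a finite-volume hyperbolic $3$-manifold with at least two cusps. Let $N_n$ be hyperbolic orbifolds obtained by filling all cusps but a fixed one, with every filling coefficient approaching $\infty$. Suppose that there are covers $\phi_n\co N_n\to O_n$ to orbifolds with rigid cusps. Then, after passing to a subsequence, there is a cover $\phi\co N\to O$ with the following properties. The orbifold $O$ has exactly one rigid cusp, whose preimage is the unfilled cusp of $N$. Each $O_n$ is obtained by filling the other cusps of $O$, and $\phi$ is the restriction of $\phi_n$ to the complement of the cores.
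\end{thm}

\begin{fact}\label{coupled}
In Theorem \ref{limit}, suppose that two cusps of $N$ cover the same cusp $c$ of $O$. Then for each $n$ the translations along which they are filled agree, up to sign, in $\pi_1c$.
\end{fact}

Indeed, the pieces attached to the two cusps both cover the piece attached to $c$. All three have the same universal cover $D^2\times\R$, and each filling translation generates the image of $\pi_1(\partial D^2\times\R)$.

\begin{thm}\label{dichotomy}
Let $L=K\sqcup C_1\sqcup\dots\sqcup C_r\subset S^3$ be a hyperbolic link, with $r\geq1$. Suppose that there is a sequence of hyperbolic fillings of the $C_j$, with coefficients $(\alpha_{n,1},\dots,\alpha_{n,r})\in(\Z^2)^r$ approaching $(\infty,\dots,\infty)$, each of which covers an orbifold with a rigid cusp. Then at least one of the following holds.
\begin{enumerate}
\item There are $i\neq j$ and $B\in\mathrm{GL}_2(\Q)$ such that $\alpha_{n,i}=B\alpha_{n,j}$ for infinitely many $n$.
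\item Every filling of the $C_j$ covers an orbifold whose boundary is a Euclidean turnover. The JSJ piece of the exterior of $K$ that contains its boundary is hyperbolic of finite volume. If $K$ is itself hyperbolic, then it has hidden symmetries and is not the figure-eight knot.
\end{enumerate}
\end{thm}

\begin{proof}
Let $N=S^3-L$, take $\phi\co N\to O$ from Theorem \ref{limit}, and write $\Lambda<\Gamma$ for the fundamental groups. If two of the $C_j$-cusps have the same image then (1) holds by Fact \ref{coupled}. So suppose that every cusp of $O$ has connected preimage. Then Lemma \ref{extend}(1) applies to every filling of the $C_j$, which gives the first assertion of (2).

Fill along the meridians. We obtain a cover from the exterior $E$ of $K$ to a good orbifold $O'$ bounded by a turnover. Since $E$ is irreducible so is $O'$, and the pieces of $O'$ lift to a geometric decomposition of $E$. No knot exterior is finitely covered by $T^2\times I$, so by Lemma \ref{piece}(1) the piece containing $\partial E$ is hyperbolic. If $K$ is hyperbolic then so is $O'$, and $K$ has hidden symmetries by Fact \ref{NRH}.

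Finally, suppose that $K$ is the figure-eight knot. Put $\omega=e^{2\pi i/3}$, and take $\pi_1E$ to be generated by $\mat1101$ and $\mat10{-\omega}1$. The lattice $\pi_1O'$ contains rotations of order three fixing $\infty$ and fixing $0$. So it contains all elementary matrices over $\Z[\omega]$, and hence $\PSL(\Z[\omega])$. The latter has index two in $\PGL(\Z[\omega])$, which has the least covolume of any non-cocompact lattice \cite{Meyerhoff}. So $\pi_1O'$ contains $\PSL(\Z[\omega])$ with index at most two and lies in its normalizer, which by the same minimality is $\PGL(\Z[\omega])$.

Reduction modulo $2$ now maps $\Gamma$ onto $\PGL(\mathbb{F}_4)\cong A_5$, and it maps $\Lambda$ onto a dihedral subgroup $H$ of order $10$. A non-rigid cusp of $O$ has connected preimage in $N$, so the image $G$ of its group acts transitively on the six cosets of $H$. Since $G$ has an abelian subgroup of index at most two, it is not $A_4$ or $A_5$. It therefore has order six and acts freely on the cosets. This is impossible, because every involution in $A_5$ is conjugate into $H$.
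\end{proof}

\begin{cor}\label{two}\TwoCor\end{cor}

\begin{proof}
Alternative (1) of Theorem \ref{dichotomy} cannot occur when $r=1$. Alternative (2) excludes each listed type of knot. For two-bridge knots this uses the theorem of Reid--Walsh \cite{ReidWalsh} that the figure-eight is the only hyperbolic one with hidden symmetries.
\end{proof}

\section{Crossing circles}\label{circles}

When several twist regions grow at once their lengths may be linearly related, so alternative (1) of Theorem \ref{dichotomy} has to be faced. In this section we rule out the cover $N\to O$ however many cusps it identifies.

\begin{dfnstar}
A \emph{twisting link} is a link $L=K\sqcup C_1\sqcup\dots\sqcup C_r\subset S^3$ in which the \emph{crossing circles} $C_j$ bound disjoint disks $D_j$, each meeting the knot $K$ transversely in two points. We write $\mu_j$ for a meridian of $C_j$ and $\lambda_j$ for the longitude determined by $D_j$. For $m\in\Z^r$, we let $K(m)\subset S^3$ be the image of $K$ after each $C_j$ is filled along the slope $\mu_j+m_j\lambda_j$.
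\end{dfnstar}

We first need a lemma on horoballs, in the spirit of Adams' work on small cusped orbifolds \cite{AdamsOrb}. Let $\omega=e^{2\pi i/3}$ and $t_u=\mat1u01$. For $h\in\PSL(\C)$, let $\kappa(h)$ be the squared modulus of the lower left entry of $h$. Then $\kappa(h^{-1})=\kappa(h)$, and if neither $h_1$ nor $h_2$ fixes $\infty$, matrix multiplication gives
\begin{equation}\label{kappa}
\kappa(h_1^{-1}h_2)=\kappa(h_1)\,\kappa(h_2)\,|h_1(\infty)-h_2(\infty)|^2.
\end{equation}

\begin{lemma}\label{horoball}
Let $U<\PSL(\C)$ be a discrete group that contains $t_1$, a rotation of order three fixing $\infty$, and an element $g$ with $g(\infty)=0$ and $\kappa(g)=2$. Then:
\begin{enumerate}
\item every $h\in U$ with $0<\kappa(h)<4$ has $\kappa(h)=2$ and $h(\infty)\in\Z[\omega]$; and
\item $U$ contains the maps $z\mapsto z+u$ and $z\mapsto\omega z+u$ for all $u\in\Z[\omega]$.
\end{enumerate}
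\end{lemma}

\begin{proof}
Conjugating $t_1$ by the rotation shows that $t_u\in U$ for all $u\in\Z[\omega]$. By discreteness the stabilizer of $\infty$ acts on $\C$ by isometries, so multiplying by its elements does not change $\kappa$. By Shimizu's lemma, $\kappa$ takes no value in $(0,1)$ on $U$.

Given $h\in U$ with $\kappa(h)>0$, choose $u\in\Z[\omega]$ with $|h(\infty)-u|^2\leq1/3$, and put $h'=(t_ug)^{-1}h$. By (\ref{kappa}),
\[ \kappa(h')\leq\tfrac23\,\kappa(h). \]
Moreover, if $\kappa(h')=0$ then $\kappa(h)=2$ and $h(\infty)=u$.

If $0<\kappa(h)<2$, then iterating $h\mapsto h'$ gives arbitrarily small positive values of $\kappa$, which is impossible. If $2\leq\kappa(h)<3$ then $\kappa(h')<2$, so $\kappa(h')=0$ and (1) holds for $h$. If $3\leq\kappa(h)<4$ then $0<\kappa(h')<3$. The case just treated applies to both $h'$ and $g^{-1}$, so
\[ \kappa(h)=\kappa(gh')=4\,|g^{-1}(\infty)-h'(\infty)|^2\in4\Z, \]
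a contradiction. This proves (1).

The given rotation or its inverse has the form $\rho(z)=\omega z+w$. Applying (1) to $\rho g$ gives $w\in\Z[\omega]$, and (2) follows.
\end{proof}

\begin{prop}\label{no cover}
Let $L$ be a hyperbolic twisting link and let $N=S^3-L$. There is no cover $N\to O$ with both of the following properties.
\begin{enumerate}
\item The $K$-cusp covers a cusp whose group contains a rotation of order three.
\item There is a non-rigid cusp $c$ of $O$ such that the longitudes $\lambda_j$ of the crossing circles over $c$ are all parallel translations in $\pi_1c$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that there is such a cover, and write $\Lambda=\pi_1N<\Gamma=\pi_1O$. Fix a meridian $\mu\in\Lambda$ of $K$ and let $P<\Gamma$ be the cusp group containing it. Let $\lk\co\Lambda\to\Z$ be linking number with $K$, signed so that $\lk(\mu)=1$. Let $J$ be the non-empty set of indices $j$ such that the $C_j$-cusp covers $c$. No other cusp of $N$ covers $c$.

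The pair of pants $D_j\cap N$ is incompressible, because each essential simple closed curve in it is parallel to an essential curve in $\partial N$. Its group $\Delta_j<\Lambda$ may be taken to be freely generated by $\mu$ and an element $g_j\mu^{\epsilon_j}g_j^{-1}$, with $g_j\in\Lambda$ and $\epsilon_j=\pm1$, in such a way that
\[ e_j=\mu\cdot g_j\mu^{\epsilon_j}g_j^{-1} \]
is conjugate in $\Lambda$ to $\lambda_j^{\pm1}$. Note that $\lk(e_j)=1+\epsilon_j$.

\medskip
\noindent\emph{Step 1: the longitudes are at most squares.}
By (2), there is a primitive translation $s\in\pi_1c$ such that $\lambda_j=s^{\pm k_j}$ for each $j\in J$, with $k_j\geq1$. We claim that $k_j\leq2$.

The group $\Delta_j$ preserves a hyperbolic plane, with quotient a thrice-punctured sphere of area $2\pi$ \cite{AdamsPants}. Let $s_j\in\Gamma$ be the parabolic with $s_j^{k_j}=e_j$. It translates in the same direction as $e_j$, so it preserves this plane and its orientation. The Fuchsian group $\langle\Delta_j,s_j\rangle$ contains $\Delta_j$ with index at least $k_j$. It has at least two cusps, since the fixed points of $\mu$ and $e_j$ are inequivalent under $\Gamma$, and so its coarea is at least $\pi$. This proves the claim.

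Put $k=\max_{j\in J}k_j$ and $\sigma=s^k$. Each $k_j$ divides $k$, so Lemma \ref{extend}(1) applies to the fillings of $c$ along $\sigma$ and along $\sigma^2$. It gives covers
\[ N(\sigma)\to O(\sigma)\qquad\text{and}\qquad N(\sigma^2)\to O(\sigma^2), \]
in which the cusps of $O$ other than $c$ are left unfilled.

\medskip
\noindent\emph{Step 2: filling along $\sigma^2$.}
For $j\in J$, the $j$th core in $N(\sigma^2)$ is singular of order $2k/k_j\in\{2,4\}$. By Lemma \ref{extend}(2), $N(\sigma^2)$ and $O(\sigma^2)$ are good. Hence $e_j$ has order exactly $2k/k_j$ in $\pi_1O(\sigma^2)$. By Lemma \ref{piece}, this group has a subgroup $U$, isomorphic to a lattice in $\PSL(\C)$, that contains $P$ as a full cusp group and contains the image of $g_j$ for every $j\in J$. We use the same letters for elements of $\Gamma$ and their images.

Normalize $U$ so that $P$ is the stabilizer of $\infty$ and $\mu=t_1$. If $\gamma_j$ is the lower left entry of $g_j$, then the matrix $t_1g_jt_1^{\epsilon_j}g_j^{-1}$ representing $e_j$ has trace $2-\epsilon_j\gamma_j^2$. If $k_j=k$ then this trace is $0$, so $\gamma_j^2=2\epsilon_j$. If $k_j<k$ then it is $\pm\sqrt2$, so $\kappa(g_j)=2\mp\sqrt2$. The first case occurs for some $j$, and after conjugating $U$ by a translation we may apply Lemma \ref{horoball} with $g=g_j$. Its first conclusion excludes the second case. Therefore
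\[ k_j=k\quad\text{and}\quad\gamma_j^2=2\epsilon_j\qquad\text{for all }j\in J. \]

For any chosen $j\in J$, we may again conjugate by a translation so that $g_j(\infty)=0$. Then $P$ contains the maps in Lemma \ref{horoball}(2), and
\begin{equation}\label{matrices}
g_jt_ug_j^{-1}=\begin{pmatrix}1&0\\-2\epsilon_ju&1\end{pmatrix},\qquad
e_j=\begin{pmatrix}1&1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-2&1\end{pmatrix}=\begin{pmatrix}-1&1\\-2&1\end{pmatrix}.
\end{equation}

\medskip
\noindent\emph{Step 3: some $j\in J$ has $\epsilon_j=-1$.}
Choose any $j\in J$, normalize as in (\ref{matrices}), and let $\tau\in P$ be the order three rotation $z\mapsto\omega z+1$. In $U$, the product $e_j\tau$ is represented up to scale by $\mat{-\omega}0{-2\omega}{-1}$. Its eigenvalues have ratio $\omega$, so it has order three. Hence the element
\[ w=e_j\cdot\tau e_j\tau^{-1}\cdot\tau^2e_j\tau^{-2}=(e_j\tau)^3 \]
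of $\Gamma$ dies in $\pi_1O(\sigma^2)$. By Lemma \ref{extend}(1), $w$ is a product of $\Lambda$-conjugates of the elements $\lambda_i^{\pm2}$ with $i\in J$. So $\lk(w)$ is divisible by $4$.

Each of the three factors of $w$ is conjugate in $\Gamma$ to $\sigma^{\pm1}$. Its fixed point lies over $c$, so after conjugation in $\Lambda$ it shares a fixed point with some $\lambda_i$, $i\in J$. Since $\pi_1c$ acts on its translations by $\pm1$, and $k_i=k$, this conjugate equals $\lambda_i^{\pm1}$. If all $\epsilon_i$ with $i\in J$ were $+1$, then each factor would have linking number $\pm2$, and $\lk(w)$ would be $2$ modulo $4$. So some $\epsilon_i$ is $-1$.

\medskip
\noindent\emph{Step 4: filling along $\sigma$.}
Now choose $j\in J$ with $\epsilon_j=-1$, write $g=g_j$, and normalize as in (\ref{matrices}). Let $\rho\in P$ be the rotation $z\mapsto\omega z$. Conjugation by $\rho$ multiplies upper right entries by $\omega$ and lower left entries by $\bar\omega$. So in $\pi_1O(\sigma^2)$ we have
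\[ e_j=t_1\cdot g\,t_1^{-1}g^{-1}\qquad\text{and}\qquad\rho e_j\rho^{-1}=t_\omega\cdot g\,t_{\bar\omega}^{-1}g^{-1}. \]
The group $\pi_1O(\sigma)$ is a quotient of $\pi_1O(\sigma^2)$ in which $e_j$ is trivial. Since $1$ and $\bar\omega$ generate $\Z[\omega]$, it follows that in $\pi_1O(\sigma)$,
\begin{equation}\label{flip}
g\,t_u\,g^{-1}=t_{\bar u}\qquad\text{for all }u\in\Z[\omega].
\end{equation}

Because $k_i=k$ for all $i\in J$, the filling $N(\sigma)$ is the manifold obtained by filling these $C_i$ along their longitudes. So $O(\sigma)$ is good, and $P$ injects into $\pi_1O(\sigma)$ by Lemma \ref{piece}(1). Let $T$ be the $K$-cusp and let $A=\pi_1T<\pi_1N(\sigma)$. It is a lattice of translations in $P$, so it contains $A_0=\{t_u\,|\,u\in d\,\Z[\omega]\}$ for some integer $d\geq1$. By (\ref{flip}), the element $g$ of $\pi_1N(\sigma)$ commutes with $\mu$, and it normalizes $A_0$ without centralizing it. In particular $g\notin A$.

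Let $Y$ be the prime summand of $N(\sigma)$ that contains $T$. Free factors are malnormal, so $g\in\pi_1Y$. The cover $\widetilde Y$ of $Y$ corresponding to $A_0$ is aspherical. It has two distinct boundary tori, corresponding to the cosets $A$ and $gA$, and the inclusion of each is a homotopy equivalence. They are therefore homologous up to sign, which forces $\widetilde Y$ to be compact. Thus $\pi_1Y$ is torsion-free, non-abelian and virtually $\Z^2$. It is the Klein bottle group
\[ \langle x,y\,|\,xyx^{-1}=y^{-1}\rangle. \]
Here $A$ lies in the abelian subgroup $\langle x^2,y\rangle$ and $g$ does not. Since $\mu$ commutes with $g$, it is a non-trivial power of $x^2$. So $x$ is a non-trivial element of finite order in the quotient of $\pi_1Y$ by $\mu$.

It follows that filling $N(\sigma)$ along $\mu$ gives a manifold whose group has torsion. But this manifold is obtained from the exterior of the unlink $C_1\sqcup\dots\sqcup C_r$ by filling along longitudes, which are already null-homotopic there. So its group is free, a contradiction.
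\end{proof}

\section{Knots with bounded twist number}\label{bounded}

A twisting link need not be hyperbolic, even if it produces infinitely many hyperbolic knots. The next lemma lets us replace it by one that is.

\begin{lemma}\label{reduce}
Let $\mathcal{K}$ be a set of hyperbolic knots, and suppose that some twisting link has infinitely many members of $\mathcal{K}$ among its knots $K(m)$. Let $L$ be such a link with the least number $r$ of crossing circles. Then $r\geq1$ and $L$ is hyperbolic. Moreover, if the knots $K(m_n)$ are distinct members of $\mathcal{K}$, then $|m_{n,j}|\to\infty$ for every $j$.
\end{lemma}

\begin{proof}
Clearly $r\geq1$. Fix a sequence $m_n$ as in the statement. If some coordinate were constant along a subsequence, we could perform that twisting and discard its circle. So $|m_{n,j}|\to\infty$ for every $j$.

Let $X$ be the exterior of $L$, and let $\Sigma_j=D_j\cap X$. A reducing sphere for $X$ would bound a ball that misses $K$ and contains some crossing circles. These form an unlink, so the surgeries on them return a ball, and they could be discarded. Hence $X$ is irreducible. Its boundary is disconnected and so incompressible, and therefore each $\Sigma_j$ is incompressible.

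\medskip
\noindent\emph{Claim: a sphere $S$ that meets $K$ transversely in two points and misses the $C_j$ bounds a ball that meets $L$ only in an unknotted arc.}

The sphere expresses $L$ as a connected sum $L'\#L''$ along $K=K'\#K''$. We first check that $L'$ and $L''$ are twisting links. Isotope the annulus $S\cap X$ so that it meets the $\Sigma_j$ in circles that are essential in both surfaces. Each circle is a meridian of $K$, so by parity of linking numbers it encloses exactly one point of $K\cap D_j$. Let $B'$ and $B''$ be the balls bounded by $S$, so that $L'$ is obtained by replacing $L\cap B''$ with an unknotted arc. If $C_j\subset B'$, then the component of $D_j\cap B'$ containing $C_j$ is $D_j$ with at most two once-punctured subdisks removed. We cap off all such holes with disjoint disks in $B''$ that each meet the unknotted arc once. So $L'$ is a twisting link, and likewise $L''$.

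Now $K(m_n)=K'(m_n')\#K''(m_n'')$. Hyperbolic knots are prime, so after passing to a subsequence and relabeling, $K''(m_n'')$ is always trivial. By minimality $L'$ contains all the crossing circles. Then $K''$ is itself trivial, which proves the claim.

\medskip
Let $X_0$ be the JSJ piece of $X$ adjacent to $K$, and let $T_1,\dots,T_p$ be the JSJ tori in $\partial X_0$. Let $U_i\subset S^3$ be the side of $T_i$ that does not contain $K$. Isotope the tori to meet the $\Sigma_j$ in circles that are essential in both surfaces.

Suppose that a circle of $T_i\cap D_j$ encloses exactly one point of $K$. An innermost such circle bounds a disk in $D_j$, and compressing $T_i$ along this disk gives a sphere as in the claim. If the ball provided by the claim contains $U_i$, then $U_i$ is a solid torus missing $L$. If it is the other ball, then $S^3-U_i$ is a regular neighborhood of $K$ missing the $C_j$. Either way $T_i$ is inessential in $X$, a contradiction. So every circle of $T_i\cap\Sigma_j$ is parallel to $C_j$.

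If $C_j\subset U_i$, then $D_j$ crosses $T_i$. An outermost annulus of $D_j$ joins $C_j$ to an essential curve on $T_i$, and an innermost disk of $D_j$ shows that this slope on $T_i$ bounds a disk outside $U_i$. The annuli for different $j$ are disjoint. So the surgeries on the circles in $U_i$ amount to removing $U_i$ and regluing it by the power $\sum\pm m_j$ of a Dehn twist. By minimality, $U_i$ contains at most one crossing circle. It follows that $U_i$ is not a solid torus: otherwise it would contain no circle, making $T_i$ compressible in $X$, or one circle as its core, making $T_i$ boundary-parallel. So $U_i$ is the exterior of a non-trivial knot. The exterior of $K(m_n)$ is obtained from $X_0$ by attaching a copy of $U_i$ to each $T_i$ and filling the tori adjacent to crossing circles.

Suppose that $X_0$ is Seifert fibered. The innermost part of $\Sigma_1$ is an essential pair of pants in $X_0$ with two boundary curves adjacent to $K$. It is horizontal up to isotopy, so it meets every component of $\partial X_0$. Thus $X_0$ has exactly two boundary tori, and it is not $T^2\times I$. Then the exterior of $K(m_n)$ is a Dehn filling of a Seifert fibered space or contains the essential torus $T_1$. Neither is possible for a hyperbolic knot.

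So $X_0$ is hyperbolic. For large $n$ it remains hyperbolic after the tori adjacent to crossing circles are filled, and then any $T_i$ would be essential in the exterior of $K(m_n)$. Hence $p=0$ and $X=X_0$.
\end{proof}

\begin{thm}\label{family}
For any twisting link, only finitely many of the knots $K(m)$ are hyperbolic and have hidden symmetries.
\end{thm}

\begin{proof}
Suppose not, and apply Lemma \ref{reduce} to the set of hyperbolic knots with hidden symmetries. We obtain a hyperbolic twisting link $L$ and knots $K(m_n)$ with hidden symmetries, with $|m_{n,j}|\to\infty$ for every $j$. By Fact \ref{NRH} and Theorem \ref{limit}, after passing to a subsequence we have a cover $S^3-L\to O$. It has property (1) of Proposition \ref{no cover}, and the $C_1$-cusp covers a non-rigid cusp $c$.

If the $C_j$-cusp also covers $c$, then Fact \ref{coupled} gives
\[ \mu_j+m_{n,j}\lambda_j=\pm(\mu_1+m_{n,1}\lambda_1) \]
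in the translation lattice of $c$, for every $n$. As $n\to\infty$, the line spanned by the left side converges to that spanned by $\lambda_j$, and the line spanned by the right side converges to that spanned by $\lambda_1$. So $\lambda_j$ and $\lambda_1$ are parallel. The cover thus has property (2) as well, contradicting Proposition \ref{no cover}.
\end{proof}

\begin{thm}\label{twist}\TwistThm\end{thm}

\begin{proof}
Given such a diagram, place a crossing circle around each twist region and remove full twists until at most two crossings remain in it. The result is a twisting link, and the original knot is one of its knots $K(m)$. For fixed $t$ only finitely many twisting links arise in this way. Apply Theorem \ref{family} to each.
\end{proof}

\begin{cor}\label{alt}\AltCor\end{cor}

\begin{proof}
Let $v_3$ be the volume of the regular ideal tetrahedron. By Lackenby \cite[Theorem 1]{Lackenby}, a hyperbolic knot with a prime alternating diagram of $t$ twist regions has volume at least $v_3(t-2)/2$. By Futer--Kalfagianni--Purcell \cite[Theorem 1.2]{FKP}, a knot with a prime, twist-reduced diagram of $t\geq2$ twist regions, each with at least seven crossings, has volume greater than $0.70735\,(t-1)$. In both cases a bound on volume bounds $t$, and Theorem \ref{twist} applies.
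\end{proof}

Boileau--Boyer--Cebanu--Walsh \cite{BBCW} showed that the commensurability class of a hyperbolic knot complement without hidden symmetries contains at most three knot complements. So this bound, conjectured in \cite{ReidWalsh}, also holds with finitely many exceptions in each class of knots named in Theorem \ref{twist} and Corollary \ref{alt}.

\section{Examples from the literature}\label{examples}

\begin{example}
Let $L$ be a hyperbolic two-component link with at most eleven crossings. A minimal diagram has at least four crossings between the two components, since with fewer it would represent a split link, or a Hopf link with a possibly trivial knot tied locally in each component. So each component has at most seven crossings, and is trivial, composite or two-bridge. By Corollary \ref{two}, only finitely many knots obtained by filling either cusp of $S^3-L$ have hidden symmetries. For links of at most nine crossings, this is the statement obtained in \cite{CDM} from numerical cusp field computations together with separate treatments of the links $5^2_1$ and $6^2_2$.
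\end{example}

\begin{example}
Both components of a two-bridge link are unknotted. So Corollary \ref{two} applies to either cusp of a hyperbolic two-bridge link, a case treated in \cite{CDHMMW} through the classification of hidden symmetries of these links. It also applies to the $(-2,3,8)$-pretzel link of \cite[Example 5.2]{CDM}, whose components are an unknot and a trefoil. The link used in \cite[\S 4.2]{CDM} to construct non-AP knots has unknotted components too, so the corollary replaces the trace field computation made there.
\end{example}

\begin{example}
A pretzel knot with $k$ columns has a diagram with at most $k$ twist regions. By Theorem \ref{twist}, for each $k$ only finitely many hyperbolic $(p_1,\dots,p_k)$-pretzel knots have hidden symmetries, with no condition on the signs or sizes of the $p_i$. Macasieb--Mattman \cite{MacMat} reach the stronger conclusion that there are no exceptions among the $(-2,3,n)$-pretzel knots, while \cite{Millichap} and \cite{HMW} concern families in which every $|p_i|$ is large.
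\end{example}

\end{document}
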